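\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PV}{\check{\mathbb{P}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title[Tangent bundles of blow-ups]
{Blow-ups of projective spaces with pseudo-effective tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(X\) be the blow-up of \(\PP^n\) at \(k\) general points, where \(n\geq 2\).
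We prove that \(T_X\) is big if and only if \(k\leq n+2\), and pseudo-effective if and only if \(k\leq n+3\).
For \(n=2\), we decide both properties for every finite set of points, in any position.
The proofs rest on a duality which turns a blow-up of \(\PP^n\) into a branched cover of the dual projective space.
The duality also applies to blow-ups along curves of positive genus.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex.
The tangent bundle of a projective space is ample, and every blow-up takes away some of its positivity.
Nefness is lost at the first step, but bigness and pseudo-effectiveness can survive.
Our aim is to find out when they do.

\begin{definition}\label{def:positivity}
Let \(X\) be a smooth projective variety.
The tangent bundle \(T_X\) is called \emph{big} (resp.~\emph{pseudo-effective})
when the tautological line bundle on the Grothendieck projectivisation \(\PP(T_X)\) has this property.
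The \emph{algebra of symmetric tensors} of \(X\) is
\(S(X)\coloneqq\bigoplus_{m\geq 0}H^0(X,\Sym^mT_X)\).
\end{definition}

By a theorem of H\"oring, Liu and Shao \cite[Theorem~1.2]{HLS22} (see also \cite{Mal21}),
the blow-up of \(\PP^2\) at \(k\) general points has big tangent bundle exactly for \(k\leq 4\),
and pseudo-effective tangent bundle exactly for \(k\leq 5\).
Kim, Kim and Lee studied weak del Pezzo surfaces in \cite{KKL24}.
Recently, Kim and Kim \cite{KK26} decided the bigness for ruled surfaces blown up at points in general position.
A stronger notion of pseudo-effectiveness was studied for such surfaces in \cite{HIM22}.
In higher dimensions, the blow-up of \(\PP^n\) at up to \(n+1\) general points is toric,
so its tangent bundle is big (cf.~\cite{Hsi15}).
As far as we know, both parts of the following question have remained open.

\begin{question}\label{ques:main}
Let \(X\) be the blow-up of \(\PP^n\) along a finite set \(\Gamma\).
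When is \(T_X\) big, and when is it pseudo-effective,
\begin{enumerate}[wide=0pt,leftmargin=*]
\item if \(n\geq 3\) and \(\Gamma\) is general?
\item if \(n=2\) and \(\Gamma\) is arbitrary?
\end{enumerate}
\end{question}

Our two main results answer Question~\ref{ques:main}.
Recall that \(\Gamma\) is in \emph{linearly general position}
if any \(n+1\) or fewer of its points are linearly independent.

\begin{theorem}\label{mainthm:general}
Let \(n\geq 2\), and let \(X\) be the blow-up of \(\PP^n\) at \(k\) points in linearly general position.
Then the following assertions hold.
\begin{enumerate}[wide=0pt,leftmargin=*]
\item \(T_X\) is big if and only if \(k\leq n+2\).
\item If \(k=n+3\), then \(S(X)\) is a polynomial algebra on \(n\) generators of degree \(2\);
in particular, \(T_X\) is pseudo-effective.
\item If \(k\geq n+4\) and the points are general, then \(T_X\) is not pseudo-effective.
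\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainthm:plane}
Let \(X\) be the blow-up of \(\PP^2\) along an arbitrary set \(\Gamma\) of \(k\) distinct points.
\begin{enumerate}[wide=0pt,leftmargin=*]
\item \(T_X\) is big if and only if one of the following holds:
\begin{enumerate}
\item all but at most one of the points are collinear;
\item \(k=4\);
\item \(k=5\), and there are two lines each containing three of the points.
\end{enumerate}
\item \(T_X\) is pseudo-effective if and only if one of the following holds:
\begin{enumerate}
\item all but at most two of the points are collinear;
\item \(k=5\);
\item \(k=6\), and \(\Gamma\) consists of the pairwise intersections of four lines, no three of which are concurrent.
\end{enumerate}
\end{enumerate}
\end{theorem}

Both theorems come from a duality.
Let \(\PV^n\) be the dual projective space and \(D\subset\PV^n\) a reduced hypersurface.
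A finite Galois cover \(g\colon Y\to\PV^n\) from a normal variety is said to be \emph{adapted to \(D\)}
if its ramification index is \(2\) over every component of \(D\) and \(1\) over every other prime divisor.
On \(Y\) we use reflexive symmetric powers; see Notation~\ref{note:basic}.

\begin{theorem}\label{mainthm:duality}
Let \(Z\subset\PP^n\) be a disjoint union of smooth irreducible subvarieties \(Z_i\) of codimension at least \(2\),
whose dual varieties \(Z_i^{\vee}\) are hypersurfaces.
Let \(X\) be the blow-up of \(\PP^n\) along \(Z\),
and let \(Y\to\PV^n\) be a cover adapted to \(\bigcup Z_i^{\vee}\), with Galois group \(G\).
Then there is an isomorphism of graded algebras
\[
S(X)\cong S(Y)^G.
\]
Moreover, \(T_X\) is big (resp.~pseudo-effective) if and only if \(T_Y\) is.
\end{theorem}

Although \(X\) is rational, \(Y\) is often not uniruled, and this is what makes the duality useful.
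For instance, a smooth cubic surface corresponds to a K3 surface.
As a further application, we treat curves of positive genus;
for the bigness in dimension three, compare \cite{KKL22}.

\begin{proposition}\label{prop:curves}
Let \(X\) be the blow-up of \(\PP^n\), \(n\geq 3\), along a smooth irreducible curve \(Z\) of positive genus.
Then \(T_X\) is big if and only if \(Z\) lies in a hyperplane.
It is pseudo-effective but not big if and only if \(Z\) is an elliptic normal curve, of degree \(n+1\).
\end{proposition}

The paper is organised as follows.
Section~\ref{sec:pre} contains the notation and two local computations.
Theorem~\ref{mainthm:duality} is proved in Section~\ref{sec:duality}.
Sections~\ref{sec:general}, \ref{sec:plane} and \ref{sec:curves}
deal with general points, points in the plane and curves, in this order.

\begin{remark}[Relation to earlier work]\label{rmk:comparison}
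The case \(n=2\) of Theorem~\ref{mainthm:general} is due to \cite{HLS22} and \cite{KL22}.
The integrable system used in Section~\ref{sec:general} is classical:
it is the Gaudin system in the separated variables of Sklyanin \cite{Skl89}.
The argument that extends functions over a Jacobian goes back to Hitchin \cite{Hit87}.
For \(k=n+3\), the variety \(X\) is a moduli space of parabolic bundles on \(\PP^1\) (cf.~\cite{Bau91}),
and a pair of dual projective spaces occurs in this setting in the work of Loray and Saito \cite{LS15}.
In that case our \(Y\) is an intersection of two quadrics,
whose symmetric tensors were computed in \cite{BEHLV24}.
Thus Theorem~\ref{mainthm:general}~(2) is close to known results.
We prove it because the same construction gives (3).
We do not treat infinitely near points, nor arbitrary special configurations in dimension \(n\geq 3\).
\end{remark}

\section{Preliminary}\label{sec:pre}

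\begin{notation}\label{note:basic}
Let \(Y\) be a normal projective variety of dimension \(n\), and \(A\) an ample line bundle on \(Y\).
\begin{enumerate}[wide=0pt,leftmargin=*]
\item We write \(\Sym^{[m]}T_Y\) for the reflexive hull of \(\Sym^mT_Y\),
and put \(S(Y)\coloneqq\bigoplus_mH^0(Y,\Sym^{[m]}T_Y)\).
\item As in \cite{HP19}, \(T_Y\) is \emph{pseudo-effective} if
\(H^0(Y,\Sym^{[m]}T_Y\otimes A^b)\neq 0\) for positive integers \(m,b\) with \(b/m\) arbitrarily small.
It is \emph{big} if \(H^0(Y,\Sym^{[m]}T_Y\otimes A^{-b})\neq 0\) for some \(m,b>0\).
\item The notions in (2) do not depend on \(A\).
If \(Y\) is smooth, they agree with Definition~\ref{def:positivity},
and pseudo-effectiveness can be tested with any big line bundle in place of \(A\)
(cf.~\cite[Lemma~2.2]{HLS22}).
\item Slopes are taken with respect to \(A\), and \(\mu_{\max}\) is the slope of the maximal destabilising subsheaf.
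\end{enumerate}
\end{notation}

The next lemma is standard.
It is applied to surfaces of general type in \cite[Section~3]{JLZ23}.

\begin{lemma}\label{lem:slope}
If \(T_Y\) is pseudo-effective (resp.~big), then \(\mu_{\max}(T_Y)\geq 0\) (resp.~\(>0\)).
\end{lemma}

\begin{proof}
In characteristic zero, we have \(\mu_{\max}(\Sym^{[m]}T_Y)=m\,\mu_{\max}(T_Y)\) (cf.~\cite[Chapter~3]{HL10}).
Hence a non-zero section of \(\Sym^{[m]}T_Y\otimes A^b\), where \(b\in\mathbb{Z}\),
gives \(m\,\mu_{\max}(T_Y)+b\,c_1(A)^n\geq 0\).
\end{proof}

\begin{notation}[The flag variety]\label{note:flag}
\leavevmode
\begin{enumerate}[wide=0pt,leftmargin=*]
\item Let \(\FF\coloneqq\{\langle x,p\rangle=0\}\subset\PP^n\times\PV^n\),
and put \(R_{a,b}\coloneqq H^0(\FF,\OO(a,b))\).
The two projections identify \(\FF\) with \(\PP(T_{\PP^n})\) and with \(\PP(T_{\PV^n})\).
The tautological line bundle is \(\OO(1,1)\) in both cases, so
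\[
H^0(\PP^n,\Sym^mT_{\PP^n}\otimes\OO(a))=R_{m+a,m},\qquad
H^0(\PV^n,\Sym^mT_{\PV^n}\otimes\OO(b))=R_{m,m+b}.
\]
\item The two projections also induce the same contact structure on \(\FF\).
It is given by the twisted \(1\)-form \(\theta=\langle dx,p\rangle=-\langle x,dp\rangle\).
\item For an irreducible subvariety \(Z\subsetneq\PP^n\), let \(\Lambda_Z\subset\FF\) be its conormal variety.
It has codimension \(n\), and \(\theta\) restricts to zero on its smooth locus.
By biduality, \(\Lambda_Z\) is also the conormal variety of \(Z^{\vee}\) (cf.~\cite[Chapter~1]{GKZ94}).
\item Let \(I\) be the maximal ideal of the local ring of \(\FF\) at the generic point of \(\Lambda_Z\).
By (3), \(\theta\) spans a line in \(I/I^2\). Let \(J\subset I\) be the preimage of this line.
Choose generators \(y,\rho_1,\dots,\rho_{n-1}\) of \(I\) with \(y\in J\).
We define \(v_Z\) to be the monomial valuation with
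\[
v_Z(y)=2,\qquad v_Z(\rho_1)=\dots=v_Z(\rho_{n-1})=1.
\]
Since \(\{v_Z\geq m\}=\sum_{2i+j\geq m}J^iI^j\), it is independent of the choices.
We apply \(v_Z\) to sections of line bundles by means of a local trivialisation.
\item If \(v_Z(P)\geq m\), then \(P\) has multiplicity at least \(m/2\) at every point of \(\Lambda_Z\).
\end{enumerate}
\end{notation}

The following two lemmas show that \(v_Z\) governs both the blow-up of \(Z\)
and a double ramification along \(Z^{\vee}\).

\begin{lemma}\label{lem:blowup}
Let \(Z\subset\PP^n\) be smooth and irreducible of codimension \(c\geq 2\).
Let \(\pi\colon X\to\PP^n\) be its blow-up, with exceptional divisor \(E\).
Then a non-zero \(P\in R_{m+a,m}\), viewed as a rational section of \(\Sym^mT_X\otimes\pi^*\OO(a)\),
has order \(v_Z(P)-m\) along \(E\).
\end{lemma}

\begin{proof}
Take local coordinates \((x_1,\dots,x_c,t_1,\dots,t_{n-c})\) with \(Z=\{x=0\}\).
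A chart of \(\FF\) consists of the lines spanned by the covectors
\[
\theta=dx_1+\sum_{i=2}^cp_i\,dx_i+\sum_jq_j\,dt_j,
\]
and there \(\Lambda_Z=\{x=q=0\}\).
Put \(y\coloneqq x_1+\sum_{i\geq 2}p_ix_i\).
Then \(dy=\theta\) at the points of \(\Lambda_Z\).
So \(v_Z\) is monomial, with weight \(2\) on \(y\) and weight \(1\) on \(x_2,\dots,x_c\) and the \(q_j\).

On \(X\), write \(x_c=e\) and \(x_i=eu_i\) for \(i<c\), so that \(E=\{e=0\}\). Then
\begin{equation}\label{eq:covector}
\theta=e\Big(du_1+\frac{y}{e^2}\,de+\sum_{1<i<c}p_i\,du_i+\sum_j\frac{q_j}{e}\,dt_j\Big).
\end{equation}
The coefficients in the bracket, together with \((e,u,t)\), are local coordinates on \(\PP(T_X)\).
Since
\[
p_c=e\cdot\frac{y}{e^2}-u_1-\sum_{1<i<c}p_iu_i,
\]
we may replace the coordinate \(u_1\) by \(p_c\).
Hence the functions
\[
y/e^2,\qquad x_i/e\ \ (1<i<c),\qquad q_j/e,\qquad p_2,\dots,p_c,\qquad t_j
\]
restrict to coordinates on the divisor \(\{e=0\}\subset\PP(T_X)\).
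Therefore the order of vanishing along this divisor is \(v_Z\).
By \eqref{eq:covector}, the tautological line of covectors on \(\PP(T_X)\) is generated by \(\theta/e\).
The value of \(P\) on this generator is \(e^{-m}P(\theta)\), and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:double}
Suppose that \(Z^{\vee}\) is a hypersurface.
Let \(g\colon Y\to\PV^n\) be a finite surjective morphism from a normal variety,
and \(D\subset Y\) a prime divisor over \(Z^{\vee}\) with ramification index \(2\).
Then a non-zero \(P\in R_{m,m+b}\), viewed as a rational section of \(\Sym^{[m]}T_Y\otimes g^*\OO(b)\),
has order \(v_Z(P)-m\) along \(D\).
\end{lemma}

\begin{proof}
Near a general point of \(D\), the map is \((s,t)\mapsto(y,t)=(s^2,t)\), where \(Z^{\vee}=\{y=0\}\).
In the chart of \(\FF=\PP(T_{\PV^n})\) given by \(\theta=dy+\sum q_j\,dt_j\), we have \(\Lambda_Z=\{y=q=0\}\).
By Notation~\ref{note:flag} (2)--(4), \(v_Z\) is monomial with \(v_Z(y)=2\) and \(v_Z(q_j)=1\).
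On \(Y\), we have
\[
\theta=2s\Big(ds+\sum_j\frac{q_j}{2s}\,dt_j\Big).
\]
Thus \((s,t,q/2s)\) are local coordinates on \(\PP(T_Y)\), and the order along \(\{s=0\}\) restricts to \(v_Z\).
The value of \(P\) on the generator \(\theta/2s\) is \((2s)^{-m}P(\theta)\).
\end{proof}

\section{The duality, Proof of Theorem~\ref{mainthm:duality}}\label{sec:duality}

In this section, \(Z=\bigcup Z_i\), \(\pi\colon X\to\PP^n\) and \(g\colon Y\to\PV^n\)
are as in Theorem~\ref{mainthm:duality}.

\begin{notation}\label{note:R}
We put \(v_i\coloneqq v_{Z_i}\) and
\[
R^{(m)}_{a,b}\coloneqq\{P\in R_{a,b}\mid v_i(P)\geq m\text{ for all }i\}.
\]
For some \(d\geq 2\), we fix non-zero forms \(\varphi\in R_{d,0}\) vanishing on \(Z\)
and \(\psi\in R_{0,d}\) vanishing on \(\bigcup Z_i^{\vee}\).
Then \(\varphi\in R^{(1)}_{d,0}\) and \(\psi\in R^{(1)}_{0,d}\).
\end{notation}

\begin{lemma}\label{lem:sections}
For \(m\geq 0\) and \(a,b\in\mathbb{Z}\), we have identifications, compatible with products,
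\begin{align*}
H^0(X,\Sym^mT_X\otimes\pi^*\OO(a))&=R^{(m)}_{m+a,m},\\
H^0(Y,\Sym^{[m]}T_Y\otimes g^*\OO(b))^G&=R^{(m)}_{m,m+b}.
\end{align*}
\end{lemma}

\begin{proof}
A section on \(X\) gives a section on \(\PP^n\setminus Z\), which extends to \(\PP^n\).
So the first equality follows from Lemma~\ref{lem:blowup}.
By means of the differential of \(g\), an invariant section on \(Y\) gives an invariant section of
\(g^*(\Sym^mT_{\PV^n}\otimes\OO(b))\), that is, an element of \(R_{m,m+b}\).
Since \(g\) is \'etale in codimension one away from \(\bigcup Z_i^{\vee}\),
the second equality follows from Lemma~\ref{lem:double} and reflexivity.
\end{proof}

\begin{proposition}\label{prop:criterion}
The following assertions hold.
\begin{enumerate}[wide=0pt,leftmargin=*]
\item \(T_X\) is pseudo-effective if and only if \(R^{(m)}_{m,m+b}\neq 0\)
for positive integers \(m,b\) with \(b/m\) arbitrarily small.
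\item \(T_X\) is big if and only if \(R^{(m)}_{m,m-b}\neq 0\) for some \(m,b>0\).
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The line bundle \(\pi^*\OO(1)\) is big.
By Notation~\ref{note:basic} (3) and Lemma~\ref{lem:sections},
\(T_X\) is pseudo-effective if and only if \(R^{(m)}_{m+a,m}\neq 0\) with \(a/m>0\) arbitrarily small.
Multiplication by \(\psi^a\) and by \(\varphi^b\) gives injections
\[
R^{(m)}_{m+a,m}\hookrightarrow R^{(m+a)}_{m+a,\,(m+a)+(d-1)a},\qquad
R^{(m)}_{m,m+b}\hookrightarrow R^{(m+b)}_{(m+b)+(d-1)b,\,m+b}.
\]
So the two conditions are equivalent.

(2) By Lemma~\ref{lem:sections}, \(T_X\) is big if and only if
\begin{equation}\label{eq:growth}
\limsup_{m\to\infty}\,m^{-(2n-1)}\dim R^{(m)}_{m,m}>0.
\end{equation}
Assume \eqref{eq:growth}, and take a general \(\ell\in R_{0,1}\), so that \(v_i(\ell)=0\) for all \(i\).
The sections of \(\OO(m,m)\) on \(\{\ell=0\}\subset\FF\) form a space of dimension \(O(m^{2n-2})\).
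Hence, for some \(m>0\), a non-zero element of \(R^{(m)}_{m,m}\) is divisible by \(\ell\).
The quotient lies in \(R^{(m)}_{m,m-1}\).

Conversely, let \(0\neq P\in R^{(m)}_{m,m-b}\).
For every \(j>0\), we have
\[
P^{dj}\,\psi^{bj}\cdot R_{bj,bj}\subseteq R^{(N)}_{N,N},\qquad\text{where } N=(dm+b)j.
\]
Since \(\OO(1,1)\) is ample and \(\dim\FF=2n-1\), this gives \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:duality}]
By Lemma~\ref{lem:sections}, both \(S(X)\) and \(S(Y)^G\) are equal to \(\bigoplus_mR^{(m)}_{m,m}\).
Given a non-zero section of \(\Sym^{[m]}T_Y\otimes g^*\OO(b)\),
the product of its \(G\)-translates is a non-zero invariant section with the same ratio \(b/m\).
So the bigness and the pseudo-effectiveness of \(T_Y\) can be tested on invariant sections.
Now Lemma~\ref{lem:sections} and Proposition~\ref{prop:criterion} give the second assertion.
\end{proof}

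\begin{notation}[Finite sets]\label{note:kummer}
Let \(Z=\Gamma=\{\gamma_1,\dots,\gamma_k\}\) be a finite set.
\begin{enumerate}[wide=0pt,leftmargin=*]
\item The dual of \(\gamma_i\) is a hyperplane \(H_i=\{\ell_i=0\}\), where \(\ell_i\in R_{0,1}\) and \(v_i(\ell_i)=2\).
\item For \(k\geq 2\), adjoining the square roots of all \(\ell_i/\ell_1\) gives a cover adapted to \(\bigcup H_i\),
with group \((\mathbb{Z}/2)^{k-1}\). We call it the \emph{Kummer cover}.
If \(\Gamma\) spans \(\PP^n\), it is the normalisation of the subvariety of \(\PP^{k-1}\)
cut out by the \(k-n-1\) quadrics obtained by substituting \(y_i^2\) for \(\ell_i\)
in a basis of linear relations among the \(\ell_i\).
\item Removing points from \(\Gamma\) enlarges every \(R^{(m)}_{a,b}\).
Hence it preserves the bigness and the pseudo-effectiveness of \(T_X\).
\end{enumerate}
\end{notation}

\section{Points in general position, Proof of Theorem~\ref{mainthm:general}}\label{sec:general}

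The critical case is \(k=n+3\).
We show that \(T^*\PV^n\) is then covered, up to a proper closed subset, by open subsets of Jacobians
on which all symmetric tensors have controlled poles.

\begin{notation}\label{note:gaudin}
Let \(\Gamma\) consist of \(n+3\) points in linearly general position.
\begin{enumerate}[wide=0pt,leftmargin=*]
\item These points lie on a rational normal curve.
So we may identify \(\PV^n\) with \(\Sym^n\PP^1\), the projective space of polynomials \(f(z)\) of degree at most \(n\),
in such a way that \(H_i=\{f(z_i)=0\}\) for distinct \(z_1,\dots,z_{n+3}\in\CC\).
Put \(F\coloneqq\prod_i(z-z_i)\).
\item Let \(Q\cong\CC^n\) be the space of quadratic differentials on \(\PP^1\)
whose poles are simple and lie among the \(z_i\).
Its elements are the \(h\,dz^2/F\) with \(\deg h\leq n-1\), and we refer to them by \(h\).
\item Let \(f\) have \(n\) distinct roots \(u_j\in\CC\setminus\{z_1,\dots,z_{n+3}\}\),
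and let \(\eta=\sum\eta_j\,du_j\) be a covector at \(f\).
We define \(\Phi(f,\eta)\in Q\) to be the unique differential with value \(\eta_j^2\,du_j^2\) at each \(u_j\). In other words,
\begin{equation}\label{eq:Phi}
h(u_j)=F(u_j)\,\eta_j^2\qquad(1\leq j\leq n).
\end{equation}
This does not depend on the coordinate \(z\).
\item Let \(O\subset T^*\PV^n\) be the dense open set of pairs \((f,\eta)\) as in (3) with all \(\eta_j\neq 0\).
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:hamiltonians}
The map \(\Phi\) extends to a morphism \(T^*\PV^n\to Q\).
Its components \(\Phi_1,\dots,\Phi_n\) are algebraically independent elements of \(R^{(2)}_{2,2}\).
\end{lemma}

\begin{proof}
On the chart of monic polynomials of degree \(n\),
a covector is a linear form \(\beta\) on the polynomials in \(z\) of degree less than \(n\).
Since \(\partial f/\partial u_j=-f/(z-u_j)\), we have \(\eta_j=r(u_j)\), where
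\[
r(w)\coloneqq-\beta\Big(\frac{f(z)-f(w)}{z-w}\Big).
\]
By \eqref{eq:Phi}, \(h\) is the remainder of \(Fr^2\) on division by \(f\).
So \(h\) is polynomial in \((f,\beta)\) and quadratic in \(\beta\).
As the point at infinity runs through \(\PP^1\setminus\{z_1,\dots,z_{n+3}\}\), such charts cover \(\PV^n\).
Hence \(\Phi_1,\dots,\Phi_n\in R_{2,2}\).

Near a general point of \(H_i\), we may assume that \(H_i=\{u_1=z_i\}\).
In the chart \(\eta_1=1\), we have \(v_i(u_1-z_i)=2\) and \(v_i(\eta_j)=1\) for \(j\geq 2\).
Thus each right-hand side of \eqref{eq:Phi} has valuation \(2\).
By Lagrange interpolation, the coefficients of \(h\) have valuation at least \(2\).
Finally, \(\Phi\) is surjective by \eqref{eq:Phi}, so its components are algebraically independent.
\end{proof}

\begin{notation}[Spectral curves]\label{note:spectral}
Let \(h\in Q\) be general, so that \(Fh\) has \(2n+2\) distinct roots.
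\begin{enumerate}[wide=0pt,leftmargin=*]
\item Let \(C\) be the hyperelliptic curve \(w^2=Fh\), which has genus \(n\).
The \(1\)-form \(\lambda\coloneqq h\,dz/w\) is holomorphic on \(C\), and \(\lambda^2=h\,dz^2/F\).
It induces a holomorphic \(1\)-form \(\lambda_n\) on \(\Sym^nC\).
\item Let \(U\subset\Sym^nC\) be the set of divisors which contain no fibre of \(z\colon C\to\PP^1\).
These are exactly the non-special divisors.
So the Abel map identifies \(U\) with an open subset of \(\Pic^n(C)\) whose complement has codimension \(2\).
\item Let \(\tau\colon U\to\PV^n\) be the restriction of the finite map \(\Sym^nC\to\Sym^n\PP^1\).
It is \'etale on the set \(U_0\subset U\) of divisors containing no Weierstrass point.
Hence \(\lambda_n\) defines a lift \(\sigma_h\colon U_0\to T^*\PV^n\) of \(\tau\), and \(\Phi\circ\sigma_h\equiv h\).
\item We have \(O\cap\Phi^{-1}(h)\subseteq\sigma_h(U_0)\).
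Indeed, \((f,\eta)\) is the image of the sum of the points \((z,w)=(u_j,h(u_j)/\eta_j)\) of \(C\).
\item Let \(M\) be the line bundle on \(\Pic^n(C)\) extending \(\tau^*\OO(1)\).
If \(x+x'\) is a general fibre of \(z\), then the pullback of the hyperplane \(\{f(z(x))=0\}\)
is \(\{D\ni x\}+\{D\ni x'\}\).
Hence \(M\equiv 2\Theta\), where \(\Theta\) is a theta divisor.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:jacobian}
Let \(P\in R^{(m)}_{m,m+b}\) with \(b\geq 0\).
Then \(P\circ\sigma_h\) extends to a section of \(M^b\) on \(\Pic^n(C)\).
If this section is non-zero, its multiplicity at any point is at most \(2\cdot 3^{n-1}n!\,b\).
\end{lemma}

\begin{proof}
By Notation~\ref{note:spectral} (2) and (3), it suffices to prove regularity
at a general point of the divisor \(\{D\ni x\}\subset U\), for each Weierstrass point \(x\).
There we have coordinates \((s,u_2,\dots,u_n)\) with \(u_1=z(x)+s^2\).

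If \(z(x)\) is a root of \(h\), then \(\lambda\) vanishes to order \(2\) at \(x\).
So \(\eta_1=\lambda/du_1\) is regular, and \(\sigma_h\) itself extends.
If \(z(x)=z_i\), then \(P\) defines a regular section of \(\Sym^mT_U\otimes\tau^*\OO(b)\) there, by Lemma~\ref{lem:double}.
Its value on the holomorphic form \(\lambda_n\) is regular.

Since \(3\Theta\) is very ample, the multiplicity of a member of \(|M^b|\) at a point
is at most \(bM\cdot(3\Theta)^{n-1}=2\cdot 3^{n-1}n!\,b\).
\end{proof}

\begin{proposition}\label{prop:n+3}
If \(k=n+3\), then \(S(X)=\CC[\Phi_1,\dots,\Phi_n]\).
\end{proposition}

\begin{proof}
Let \(P\in R^{(m)}_{m,m}\).
By Lemma~\ref{lem:jacobian} with \(b=0\) and Notation~\ref{note:spectral} (4),
\(P\) is constant on \(O\cap\Phi^{-1}(h)\) for general \(h\).
Fix \(f\) as in Notation~\ref{note:gaudin} (3).
On the cotangent space at \(f\), the map \(\Phi\) is the composite of
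\((\eta_j)_j\mapsto(\eta_j^2)_j\) with a linear isomorphism.
So the restriction of \(P\) to this space is even in each \(\eta_j\),
and it equals \(\Psi\circ\Phi\) for some polynomial \(\Psi\).
For general \(h\), the function \(P-\Psi\circ\Phi\) is constant on \(O\cap\Phi^{-1}(h)\)
and vanishes at the points of this set over \(f\).
Hence \(P=\Psi\circ\Phi\).
The opposite inclusion is Lemma~\ref{lem:hamiltonians}.
\end{proof}

We now add one more point.
It forces a high multiplicity on a general Jacobian.

\begin{proposition}\label{prop:n+4}
Let \(\Gamma\) be as in Notation~\ref{note:gaudin}, and let \(\gamma\in\PP^n\) be general.
Then the tangent bundle of the blow-up along \(\Gamma\cup\{\gamma\}\) is not pseudo-effective.
\end{proposition}

\begin{proof}
For a hyperplane \(H\subset\PV^n\), let \(N_H\subset T^*\PV^n\) be the total space of its conormal bundle.
It is irreducible of dimension \(n\).
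We first consider \(H=\{f(z_0)=0\}\) with \(F(z_0)\neq 0\).
At a general point of \(N_H\), we then have \(u_1=z_0\) and \(\eta=\eta_1\,du_1\), so \eqref{eq:Phi} gives
\[
h=F(z_0)\,\eta_1^2\prod_{j\geq 2}\frac{z-u_j}{z_0-u_j}.
\]
Thus \(\Phi|_{N_H}\colon N_H\to Q\) is dominant.
Dominance means that the differential has rank \(n\) somewhere, so it is an open condition on \(H\).
Moreover, the \(N_H\) cover \(T^*\PV^n\), so a general one meets \(O\).
Hence, for \(H=\gamma^{\vee}\) with \(\gamma\) general,
\(\Phi(O\cap N_H)\) contains a dense open subset of \(Q\).

Let \(0\neq P\in R_{m,m+b}\), with \(m,b>0\), satisfy \(v_i(P)\geq m\) for all \(i\) and \(v_{\gamma}(P)\geq m\).
For general \(h\), the set \(O\cap\Phi^{-1}(h)\) meets both \(N_H\) and \(\{P\neq 0\}\).
By Notation~\ref{note:spectral} (4), the section \(P\circ\sigma_h\) is non-zero,
and there is \(D\in U_0\) with \(\sigma_h(D)\in O\cap N_H\).
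The non-zero covector \(\sigma_h(D)\) defines a point of \(\Lambda_{\gamma}\).
By Notation~\ref{note:flag} (5), \(P\circ\sigma_h\) has multiplicity at least \(m/2\) at \(D\).
Lemma~\ref{lem:jacobian} now yields
\[
m\leq 4\cdot 3^{n-1}n!\,b.
\]
So \(b/m\) is bounded away from zero, and Proposition~\ref{prop:criterion} (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:general}]
If \(k=n+2\), the Kummer cover is a smooth quadric \(Y\subset\PP^{n+1}\).
Its quadratic form gives a non-zero section of \(\Sym^2T_Y\otimes\OO(-2)\).
So \(T_Y\) is big, and so is \(T_X\) by Theorem~\ref{mainthm:duality}.

Assertion (2) follows from Lemma~\ref{lem:hamiltonians} and Proposition~\ref{prop:n+3}.
It shows that \(h^0(X,\Sym^mT_X)=O(m^{n-1})\) for \(k=n+3\), so \(T_X\) is not big in that case.
Together with Notation~\ref{note:kummer} (3), this proves (1).

The two conditions on \(N_H\) in the proof of Proposition~\ref{prop:n+4} are constructible in \((\Gamma,\gamma)\).
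So they hold on a dense open set of \((n+4)\)-tuples, and (3) follows from Notation~\ref{note:kummer} (3).
\end{proof}

\section{Arbitrary points in the plane, Proof of Theorem~\ref{mainthm:plane}}\label{sec:plane}

In this section \(n=2\), and we use Notation~\ref{note:kummer}.
We begin with the cases where a section can be written down.

\begin{lemma}\label{lem:explicit}
The tangent bundle \(T_X\) is big in the cases \textup{(1a), (1b)} and \textup{(1c)} of Theorem~\ref{mainthm:plane},
and pseudo-effective in the case \textup{(2a)}.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:criterion}.
By Notation~\ref{note:kummer} (3), we may assume that \(k\geq 2\).
A linear form \(L\in R_{1,0}\) vanishing at \(\gamma_i\) has \(v_i(L)\geq 1\).
If \(L\) vanishes at \(\gamma_i\) for all \(i\geq 2\), then \(L^2\ell_1\in R^{(2)}_{2,1}\), so \(T_X\) is big.
If it does so for all \(i\geq 3\), then \(L^2\ell_1\ell_2\in R^{(2)}_{2,2}=H^0(X,\Sym^2T_X)\).
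This settles (1a) and (2a).
The case (1b) follows from (1a) and Theorem~\ref{mainthm:general}~(1).

In the case (1c), let \(\{\gamma_1,\gamma_2,\gamma_3\}\) and \(\{\gamma_1,\gamma_4,\gamma_5\}\) be the collinear triples.
Let \(Q_1,Q_2\) span the pencil of conics through \(\gamma_2,\dots,\gamma_5\), and put
\[
W\coloneqq\det(\nabla Q_1,\nabla Q_2,p)\in R_{2,1}.
\]
This is a non-zero twisted vector field on \(\PP^2\) which annihilates \(Q_1/Q_2\).
At a base point, \(Q_1/Q_2=x_1/x_2\) in suitable local coordinates.
So \(W\) is locally a multiple of \(x_1\partial_1+x_2\partial_2\),
which is the function \(y\) in the proof of Lemma~\ref{lem:blowup}.
Hence \(v_i(W)\geq 2\) for \(i\geq 2\).
The point \(\gamma_1\) is the node of a member of the pencil.
So \(W\) annihilates a function \(x_1x_2\) near \(\gamma_1\), and it vanishes at \(\gamma_1\).
Hence \(v_1(W)\geq 1\).
Therefore \(W^2\ell_1\in R^{(4)}_{4,3}\), and \(T_X\) is big.
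\end{proof}

In the other direction, we use slopes on the Kummer cover \(g\colon Y\to\PV^2\),
with respect to \(A\coloneqq g^*\OO(1)\).

\begin{proposition}\label{prop:many_points}
If \(k\geq 6\) and \(T_X\) is big, then all but at most one of the points are collinear.
If \(k\geq 7\) and \(T_X\) is pseudo-effective, then all but at most two of the points are collinear.
\end{proposition}

\begin{proof}
The ramification formula gives \(c_1(T_Y)\equiv(3-k/2)A\).
By Theorem~\ref{mainthm:duality} and Lemma~\ref{lem:slope}, we have
\(\mu_{\max}(T_Y)>0\geq\mu(T_Y)\) in the first case,
and \(\mu_{\max}(T_Y)\geq 0>\mu(T_Y)\) in the second.
So the maximal destabilising subsheaf \(\mathcal{F}\subset T_Y\) has rank one.
It is \(G\)-invariant by uniqueness, and thus it is induced by a foliation \(\mathcal{G}\) on \(\PV^2\).
Write \(T_{\mathcal{G}}\cong\OO(1-\delta)\), where \(\delta\geq 0\) is the degree of \(\mathcal{G}\).

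Let \(r\) be the number of lines \(H_i\) that are not \(\mathcal{G}\)-invariant.
At a general point over an invariant line \(H_i\), a local generator of \(T_{\mathcal{G}}\) lifts to a generator of \(\mathcal{F}\).
Over a non-invariant line its lift has a simple pole, since \(\partial_y=\partial_s/2s\) for \(y=s^2\).
Hence
\[
c_1(\mathcal{F})\equiv\Big(1-\delta-\frac r2\Big)A.
\]
As \(\mu(\mathcal{F})\geq 0\), either \(\delta=1\) and \(r=0\), or \(\delta=0\) and \(r\leq 2\).

A foliation of degree one is given by a \(3\times 3\) matrix whose eigenspaces are all one-dimensional.
It has at most three invariant lines, so the first alternative is impossible.
Thus \(\mathcal{G}\) is the pencil of lines through a point, and \(k-r\) of the \(H_i\) pass through this point.
Dually, \(k-r\) points of \(\Gamma\) are collinear.
If \(T_X\) is big, then \(\mu(\mathcal{F})>0\) and \(r\leq 1\).
\end{proof}

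For \(k=6\), the slope of \(T_Y\) is zero, and we need a different argument.

\begin{proposition}\label{prop:six}
Suppose that \(k=6\) and that no four points of \(\Gamma\) are collinear.
Then \(T_X\) is pseudo-effective if and only if \(\Gamma\) is as in Theorem~\ref{mainthm:plane} \textup{(2c)}.
\end{proposition}

\begin{proof}
Let \(t\) be the number of collinear triples in \(\Gamma\).
Each point lies in at most two of them, so \(3t\leq 12\).
Equality holds if and only if there are four triple lines and each point lies on two of them.
This is the configuration (2c).

The intersection of three quadrics in Notation~\ref{note:kummer} (2)
is smooth except over the \(t\) triple points of \(\bigcup H_i\).
Over each of these it has \(2^5/2^3=4\) points, with local equation \(y_1^2+y_2^2+y_3^2=0\).
So it is normal and equal to \(Y\).
Thus \(Y\) has \(4t\) nodes, and its minimal resolution is a K3 surface.

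Suppose that \(T_X\), and hence \(T_Y\), is pseudo-effective.
By a theorem of Gachet \cite{Gac22}, which extends \cite[Theorem~1.6]{HP19},
a projective klt variety with numerically trivial canonical class and pseudo-effective tangent sheaf
has a finite quasi-\'etale cover with positive irregularity.
Such a cover of \(Y\) has canonical singularities and trivial canonical bundle, so it is an abelian surface.
The orbifold Euler number is multiplicative in quasi-\'etale covers. Hence
\[
0=e_{\mathrm{orb}}(Y)=24-\tfrac32\cdot 4t,
\]
and \(t=4\).

Conversely, if \(t=4\), then \(Y\) has \(16\) nodes.
By Nikulin's theorem \cite{Nik75}, a K3 surface with \(16\) nodes is the quotient of a complex torus by \(\pm 1\).
The square of a non-zero constant vector field descends to a section of \(\Sym^{[2]}T_Y\).
So \(T_Y\) is pseudo-effective, and so is \(T_X\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:plane}]
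(1) The listed cases are big by Lemma~\ref{lem:explicit}, and they include all sets with \(k\leq 4\).
For \(k\geq 6\), there are no others by Proposition~\ref{prop:many_points}.
An unlisted set with \(k=5\) has at most one collinear triple.
If it has none, then \(T_X\) is not big by Theorem~\ref{mainthm:general}~(1).
If it has exactly one, then \(X\) is a weak del Pezzo surface of degree \(4\) with exactly one \((-2)\)-curve.
The tangent bundle of such a surface is not big by \cite[Theorem~1.2]{KKL24}.

(2) The case (2a) is pseudo-effective by Lemma~\ref{lem:explicit}.
It includes all sets with \(k\leq 4\), and all sets with \(k=5\) having a collinear triple.
The other sets with \(k=5\) are covered by Theorem~\ref{mainthm:general}~(2).
For \(k=6\), either (2a) holds or Proposition~\ref{prop:six} applies.
For \(k\geq 7\), we use Proposition~\ref{prop:many_points}.
\end{proof}

\section{Curves of positive genus, Proof of Proposition~\ref{prop:curves}}\label{sec:curves}

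For a curve, an adapted cover is obtained by ordering the points of the hyperplane sections.

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
Since \(Z\) is not a line, \(Z^{\vee}\) is a hypersurface.
If a linear form \(L\neq 0\) vanishes on \(Z\), then \(L\in R^{(1)}_{1,0}\),
and \(T_X\) is big by Proposition~\ref{prop:criterion} (2).
So we assume that \(Z\) is non-degenerate. Its degree \(e\) is then at least \(n+1\).

The incidence variety \(\{(z,H)\in Z\times\PV^n\mid z\in H\}\) is a cover of \(\PV^n\) of degree \(e\).
It is simply branched along \(Z^{\vee}\) and \'etale elsewhere,
and its monodromy group is the symmetric group \(\mathfrak{S}_e\) (cf.~\cite[Chapter~III, \S1]{ACGH85}).
Hence its Galois closure \(Y\) is adapted to \(Z^{\vee}\).
There are non-constant morphisms \(z_1,\dots,z_e\colon Y\to Z\), permuted by \(\mathfrak{S}_e\).
A general hyperplane is spanned by its intersection with \(Z\).
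So the differentials of the \(z_j\) give an equivariant injection
\[
T_Y\hookrightarrow\bigoplus_{j=1}^ez_j^*T_Z.
\]

If \(Z\) has genus at least \(2\), every summand has negative slope.
Then \(T_X\) is not pseudo-effective, by Lemma~\ref{lem:slope} and Theorem~\ref{mainthm:duality}.

Let \(Z\) be elliptic. Then \(T_Y\subseteq\OO_Y^{\oplus e}\), so \(\mu_{\max}(T_Y)\leq 0\) and \(T_X\) is not big.
Suppose that \(T_X\) is pseudo-effective.
Then the maximal destabilising subsheaf \(\mathcal{F}\subseteq T_Y\) has slope zero.
The Pl\"ucker coordinates of \(\mathcal{F}\subseteq\OO_Y^{\oplus e}\)
are sections of a rank one reflexive sheaf of degree zero, so they are proportional.
Thus \(\mathcal{F}\) agrees generically with \(V\otimes\OO_Y\),
for a non-zero \(\mathfrak{S}_e\)-invariant subspace \(V\subseteq\CC^e\).
The class of \(\sum z_j\) in \(\Pic^e(Z)\) is constant, so \(V\) lies in the hyperplane of vectors with sum zero.
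This hyperplane is an irreducible representation of \(\mathfrak{S}_e\).
Hence \(e-1=\rank\mathcal{F}\leq n\), and \(e=n+1\).

Conversely, if \(e=n+1\), then \(Y\) is a fibre of the sum map \(Z^{n+1}\to\Pic^{n+1}(Z)\), which is an abelian variety.
So \(T_Y\) is trivial, and \(T_X\) is pseudo-effective by Theorem~\ref{mainthm:duality}.
\end{proof}

\begin{thebibliography}{BEHLV24}

\bibitem[ACGH85]{ACGH85}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[Bau91]{Bau91}
S.~Bauer,
\emph{Parabolic bundles, elliptic surfaces and \(SU(2)\)-representation spaces of genus zero Fuchsian groups},
Math. Ann. \textbf{290} (1991).

\bibitem[BEHLV24]{BEHLV24}
A.~Beauville, A.~Etesse, A.~H\"oring, J.~Liu and C.~Voisin,
\emph{Symmetric tensors on the intersection of two quadrics and Lagrangian fibration},
Moduli \textbf{1} (2024).

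\bibitem[Gac22]{Gac22}
C.~Gachet,
\emph{Positivity of the cotangent sheaf of singular Calabi--Yau varieties},
Math. Res. Lett. \textbf{29} (2022).

\bibitem[GKZ94]{GKZ94}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[HIM22]{HIM22}
G.~Hosono, M.~Iwai and S.~Matsumura,
\emph{On projective manifolds with pseudo-effective tangent bundle},
J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[Hit87]{Hit87}
N.~Hitchin,
\emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54} (1987).

\bibitem[HL10]{HL10}
D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[HLS22]{HLS22}
A.~H\"oring, J.~Liu and F.~Shao,
\emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle},
J. Lond. Math. Soc. \textbf{106} (2022).

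\bibitem[HP19]{HP19}
A.~H\"oring and T.~Peternell,
\emph{Algebraic integrability of foliations with numerically trivial canonical bundle},
Invent. Math. \textbf{216} (2019).

\bibitem[Hsi15]{Hsi15}
J.-C.~Hsiao,
\emph{A remark on bigness of the tangent bundle of a smooth projective variety and \(D\)-simplicity of its section rings},
J. Algebra Appl. \textbf{14} (2015).

\bibitem[JLZ23]{JLZ23}
J.~Jia, Y.~Lee and G.~Zhong,
\emph{Smooth projective surfaces with pseudo-effective tangent bundles}, arXiv preprint, 2023.

\bibitem[KK26]{KK26}
H.~Kim and J.-S.~Kim,
\emph{Bigness of tangent bundles of blow-ups of ruled surfaces}, arXiv:2607.03382.

\bibitem[KKL22]{KKL22}
H.~Kim, J.-S.~Kim and Y.~Lee,
\emph{Bigness of the tangent bundle of a Fano threefold with Picard number two}, arXiv preprint, 2022.

\bibitem[KKL24]{KKL24}
H.~Kim, J.-S.~Kim and Y.~Lee,
\emph{Positivity of the tangent bundle of rational surfaces with nef anticanonical divisor}, arXiv preprint, 2024.

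\bibitem[KL22]{KL22}
H.~Kim and Y.~Lee,
\emph{Lagrangian fibration structure on the cotangent bundle of a del Pezzo surface of degree \(4\)}, arXiv preprint, 2022.

\bibitem[LS15]{LS15}
F.~Loray and M.-H.~Saito,
\emph{Lagrangian fibrations in duality on moduli spaces of rank \(2\) logarithmic connections over the projective line},
Int. Math. Res. Not. (2015).

\bibitem[Mal21]{Mal21}
D.~Mallory,
\emph{Bigness of the tangent bundle of del Pezzo surfaces and \(D\)-simplicity},
Algebra Number Theory \textbf{15} (2021).

\bibitem[Nik75]{Nik75}
V.~V.~Nikulin,
\emph{On Kummer surfaces}, Math. USSR Izv. \textbf{9} (1975).

\bibitem[Skl89]{Skl89}
E.~K.~Sklyanin,
\emph{Separation of variables in the Gaudin model}, J. Soviet Math. \textbf{47} (1989).

\end{thebibliography}

\end{document}
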